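\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Existence and multiplicity results for zero mass Schr\"odinger equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a measurable potential $V\geq 0$ on $\R^N$, $N\geq 3$, with $V(x)=O(|x|^{-\alpha})$ at infinity, we study the problem
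\[
-\triangle u+V(x)u=f(u)\quad\text{in }\R^N,\qquad u\in H^1_V,\quad u\geq 0,\quad u\neq 0 .
\]
The nonlinearity is supercritical at zero and subcritical at infinity, and the equation with $V=0$ is assumed to have only one positive solution up to translations, as happens for the model double-power nonlinearities. We prove that a solution exists for every $\alpha>1$, and for every $\alpha>\frac{N-2}{N-1}$ if $N\geq4$, under a mild regularity condition on the tail of $V$. If $V$ is of order $|x|^{-\alpha}$ at infinity and moreover $\alpha<\max\{2,N-2\}$, there are infinitely many solutions. No symmetry or smallness is required, and $V$ is arbitrary on a ball of any size. Without symmetry, existence for potentials of arbitrary size was known for $\alpha>\max\{2,N-2\}$.
\end{abstract}

\section{Introduction}

This paper deals with the nonlinear elliptic equation
\begin{equation}
-\triangle u+V(x)u=f(u)\quad\text{in }\R^N \label{EQ}
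\end{equation}
in the \emph{zero mass} case: $N\geq3$, the potential $V\geq0$ tends to zero at infinity, and $f$ has the double-power growth
\begin{equation}
|f(t)|\leq M\min\{|t|^{q_1-1},|t|^{q_2-1}\},\qquad 2<q_1<2^*:=\frac{2N}{N-2}<q_2. \label{growth}
\end{equation}
We work in the Hilbert space
\[
H^1_V:=\Big\{u\in D^{1,2}(\R^N):\int Vu^2<\infty\Big\},\qquad (u\mid h):=\int(\nabla u\cdot\nabla h+Vuh),
\]
whose norm is denoted by $\|\cdot\|$. A \emph{solution} is a function $u\in H^1_V$ such that $(u\mid h)=\int f(u)h$ for all $h\in H^1_V$, that is, a critical point of
\[
I(u):=\frac12\|u\|^2-\int F(u),\qquad F(t):=\int_0^tf(s)\,ds .
\]
We look for non-zero non-negative solutions.

The space suited to (\ref{growth}) is the sum $L^{q_1}+L^{q_2}$, into which the radial functions of $D^{1,2}(\R^N)$ are compactly embedded \cite{BF,BPR}. For radial potentials, the Mountain-Pass Theorem therefore gives a solution \cite{BR}. Badiale, Guida and Rolando \cite{BGR1,BGR2} built a general theory on embeddings of this kind, which extends that of Su, Wang and Willem \cite{SWW} and also allows a weight in front of $f$. In that theory, power type estimates on the potentials are enough for existence, whatever the constants in them. Its one rigid hypothesis is exact radial symmetry, and it is natural to ask whether the solutions depend on it.

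When $V$ is not radial, one meets two obstacles. Let $w$ be the ground state of the limit problem
\begin{equation}
-\triangle w=f(w),\qquad w\in D^{1,2}(\R^N), \label{LIM}
\end{equation}
and let $m$ be its energy.
\begin{itemize}
\item[(i)] Translates of $w$ can escape to infinity. The mountain-pass level of $I$ equals $m$, and there is no ground state unless $V=0$ (see Benci, Grisanti and Micheletti \cite{BGM}).
\item[(ii)] The usual search for a level in $(m,2m)$ needs the attraction between two distant copies of $w$ to be stronger than the repulsion exerted on them by $V$. This fails if $V$ decays slowly.
\end{itemize}

Obstacle (i) was overcome by Clapp and Maia \cite{CM}, in the spirit of the work of Bahri and Lions \cite{BaLi} on potentials with a positive limit. Under hypotheses on $f$ which ensure uniqueness for (\ref{LIM}), they find one positive solution when
\[
V(x)\leq A(1+|x|)^{-\alpha}\qquad\text{with}\quad\alpha>\max\{2,N-2\}.
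\]
They also allow $V$ to have a small negative part. To our knowledge, this is the best result for nonsymmetric potentials of arbitrary size. It excludes the inverse square decay in every dimension, and the decay it requires grows with $N$. Several positive solutions were found by Rolando \cite{Ro} for the radial potential $A|x|^{-\alpha}$, when $N\geq4$ and $A$ is large.

Here we treat obstacle (ii). We show that the exponent $\max\{2,N-2\}$ can be lowered to $1$ if $N=3$, and to $\frac{N-2}{N-1}$ if $N\geq4$, provided that the tail of $V$ is mildly regular (Theorem \ref{T1}). For instance, in dimension three it is enough that
\[
V(x)+|x|\,|\nabla V(x)|=O(|x|^{-\alpha})\quad\text{at infinity, for some }\alpha>1 .
\]
This comes from two results which require no regularity. The first gives a solution under an upper bound alone, with an intermediate exponent (Theorem \ref{T2}). The second shows that slow decay, which is the cause of (ii), produces \emph{infinitely many} non-negative solutions (Theorem \ref{T3}). The latter conclusion seems to be new for radial potentials as well.

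The idea of the proofs is to use a large number $k$ of copies of $w$ instead of two. We place them on a sphere, or on a circle which sweeps out a sphere, and we shrink the sphere from infinity to a fixed radius. A convexity estimate shows that the energy stays below $km+\varepsilon$, with $\varepsilon$ independent of $k$, and that it ends below $km-m/2$ if $k$ is large. It remains to prove that the initial family is homologically nontrivial. For spheres this follows by induction on $k$. For circles it follows, when $k$ is a power of $2$, from an intersection number.

Several ideas come from elsewhere. The spaces of atomic measures and the induction by cap products are due to Bahri and Coron \cite{BC}, and our convexity estimate extends one of theirs to nonhomogeneous $f$. Cycles of low dimension were used for critical equations on closed manifolds by Bahri and Brezis \cite{BB}. For the same equations, Chen and Ma \cite{ChMa} recently combined local mass constraints with an intersection argument for cycles of atomic measures. For potentials with a positive limit, solutions with many bumps on a circle go back to Wei and Yan \cite{WY}, and local Nehari constraints were used without symmetry by Cerami, Passaseo and Solimini \cite{CPS}. The cycle of Lemma \ref{L:cycle} is a classical object in the topology of configuration spaces \cite{Hung}.

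In Section \ref{S:main} we state the results, and in Section \ref{S:ex} we compare them with the literature on some examples. Section \ref{S:T2} contains the analysis of Palais--Smale sequences, the energy estimates and the proof of Theorem \ref{T2}. Theorems \ref{T3} and \ref{T1} are proved in Section \ref{S:T3}. Two elementary verifications are postponed to the Appendix.

\begin{notations}
The following conventions are used throughout.

\noindent$\bullet$ $B_r(x)$ is the open ball of centre $x$ and radius $r$, $B_r:=B_r(0)$, and $\mathbb{S}:=\partial B_1$.

\noindent$\bullet$ Integrals with no domain are taken on $\R^N$, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. We write $D^{1,2}$ for $D^{1,2}(\R^N)$ and fix $S_N$ such that $\|u\|_{2^*}\leq S_N\|\nabla u\|_2$.

\noindent$\bullet$ $I^a:=\{u\in H^1_V:I(u)\leq a\}$, and $I_0(u):=\frac12\|\nabla u\|_2^2-\int F(u)$ for $u\in D^{1,2}$.

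\noindent$\bullet$ $C_k(X)$ is the space of the subsets of $X$ with exactly $k$ points.

\noindent$\bullet$ Homology and cohomology are singular, with coefficients in $\mathbb{Z}_2$.

\noindent$\bullet$ $c$ and $C$ are positive constants which may change from line to line.
\end{notations}

\section{Main results}\label{S:main}

Let $N\geq3$. Given $\alpha>0$, our basic assumption on the potential is the following:
\begin{itemize}
\item[$(\mathbf{V}_\alpha)$] $V:\R^N\to[0,+\infty]$ is measurable, and there is $A>0$ such that $V(x)\leq A|x|^{-\alpha}$ for all large $|x|$.
\end{itemize}
On the nonlinearity we always assume:
\begin{itemize}
\item[$(\mathbf{f}_1)$] $f$ is continuous, vanishes on $(-\infty,0]$, is positive on $(0,+\infty)$ and satisfies (\ref{growth});
\item[$(\mathbf{f}_2)$] there is $\theta>2$ such that $f(t)/t^{\theta-1}$ is nondecreasing on $(0,+\infty)$;
\item[$(\mathbf{f}_3)$] up to translations, problem (\ref{LIM}) has at most one non-zero solution.
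\end{itemize}
By $(\mathbf{f}_1)$, every solution of (\ref{EQ}) is non-negative, as one sees by testing with its negative part. The three assumptions hold for the model nonlinearities
\[
f(t)=\min\{t^{q_1-1},t^{q_2-1}\}\qquad\text{and}\qquad f(t)=\frac{t^{q_2-1}}{1+t^{q_2-q_1}}\qquad(t\geq0);
\]
for $(\mathbf{f}_3)$, see \cite{ET,Tang,CM}.

We define three exponents $\alpha_*<\alpha_{**}<\alpha^*$ by
\[
\alpha_*:=\begin{cases}1&\text{if }N=3\\[2pt] \frac{N-2}{N-1}&\text{if }N\geq4,\end{cases}\qquad
\alpha_{**}:=\begin{cases}\frac43&\text{if }N=3\\[2pt] \frac{2(N-1)}5&\text{if }N=4,5\\[2pt] \frac{N-2}2&\text{if }N\geq6,\end{cases}
\]
and $\alpha^*:=\max\{2,N-2\}$. The last one is the exponent of \cite{CM}.

\begin{thm}\label{T1}
Let $N\geq3$ and assume $(\mathbf{f}_1)$--$(\mathbf{f}_3)$ and $(\mathbf{V}_\alpha)$ with $\alpha>\alpha_*$. Assume also that one of the following conditions holds outside some ball:
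\begin{itemize}
\item[(i)] $V$ is of class $C^{N-2}$ and $|D^{N-2}V(x)|\leq C|x|^{-\alpha-(N-2)}$;
\item[(ii)] $c\,g(|x|)\leq V(x)\leq C\,g(|x|)$ for some nonincreasing function $g$.
\end{itemize}
Then equation (\ref{EQ}) has a non-zero non-negative solution.
\end{thm}

Conditions (i) and (ii) serve only to ensure that $V$ falls under one of the next two theorems.

\begin{thm}\label{T2}
Let $N\geq3$ and assume $(\mathbf{f}_1)$--$(\mathbf{f}_3)$ and $(\mathbf{V}_\alpha)$ with $\alpha>\alpha_{**}$. Then equation (\ref{EQ}) has a non-zero non-negative solution.
\end{thm}

\begin{thm}\label{T3}
Let $N\geq3$ and assume $(\mathbf{f}_1)$--$(\mathbf{f}_3)$ and $(\mathbf{V}_\alpha)$ with $\alpha>\alpha_*$. Assume that there exist $0<\beta<\alpha^*$ and a sequence of balls $B_{\rho_n}(z_n)$ with $\rho_n\to\infty$ such that
\begin{equation}
V\geq\rho_n^{-\beta}\quad\text{almost everywhere in }B_{\rho_n}(z_n). \label{balls}
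\end{equation}
Then equation (\ref{EQ}) has infinitely many non-negative solutions, with pairwise different energies. More precisely, for every $\varepsilon>0$ there are a solution $u$ and an integer $j$ such that $jm<I(u)\leq jm+\varepsilon$.
\end{thm}

\begin{rem}\quad
\begin{enumerate}
\item Condition (\ref{balls}) holds if $V(x)\geq c|x|^{-a}$, with $a<\alpha^*$, for all large $x$ in some open cone. The cone can be arbitrarily narrow, and in general the balls can be arbitrarily sparse.
\item If $V$ is locally bounded outside a finite set, every non-zero solution is positive outside that set, by the strong maximum principle.
\item The case $0<\alpha\leq\alpha_*$, which includes the Coulomb decay in dimension three, is not settled here. We do not claim that $\alpha_*$ is optimal, and we do not know whether $(\mathbf{f}_3)$ can be dropped.
\end{enumerate}
\end{rem}

\section{Examples}\label{S:ex}

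In the following examples $N\geq3$ and $f$ satisfies $(\mathbf{f}_1)$--$(\mathbf{f}_3)$.

\begin{exa}
Consider the potential
\[
V(x)=\frac{a(x)}{|x|^\alpha},\qquad 0<\inf a\leq\sup a<\infty,
\]
where $a$ is measurable. Theorem \ref{T1} gives a positive solution for every $\alpha>\alpha_*$, and Theorem \ref{T3} gives infinitely many if $\alpha_*<\alpha<\alpha^*$. The results of \cite{BR,BGR1,BGR2} give one positive solution for every $\alpha>0$, but only if $a$ is radial. For $a\equiv A$ and $N\geq4$, the paper \cite{Ro} gives a finite number of nonradial solutions when $A$ is large, under further conditions on $\alpha$ and $f$.
\end{exa}

\begin{exa}
Let
\[
V(x)=\sum_{i=1}^l\frac{A_i}{|x-p_i|^2},\qquad A_i>0,
\]
with arbitrary poles and coefficients. There is a positive solution in every dimension, and there are infinitely many if $N\geq5$. The potential is not in $L^{N/2}$, either locally or at infinity, so that \cite{CM} does not apply.
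\end{exa}

\begin{exa}
Let $V(x)=a(x/|x|)\,|x|^{-\alpha}$ for large $|x|$, where $a\geq0$ is continuous and not identically zero. It may vanish on most of $\mathbb{S}$. Theorem \ref{T3} applies if $\alpha_*<\alpha<\alpha^*$ and Theorem \ref{T2} if $\alpha>\alpha_{**}$, so that a non-zero solution exists for all $\alpha>\alpha_*$. Setting $V=+\infty$ on a bounded smooth domain, one gets the same conclusions for the Dirichlet problem in its exterior.
\end{exa}

\section{Proof of Theorem \ref{T2}}\label{S:T2}

Assume $(\mathbf{f}_1)$--$(\mathbf{f}_3)$ and $(\mathbf{V}_\alpha)$. The lemmas of this section hold for every $\alpha>0$. The function $F$ is convex and satisfies
\begin{equation}
0\leq\theta F(t)\leq tf(t)\leq M|t|^{2^*},\qquad F(st)\geq s^\theta F(t)\quad\text{for }s\geq1. \label{F}
\end{equation}
In particular $I$ and $I_0$ are of class $C^1$.

By the zero mass theorem of Berestycki and Lions \cite{BL}, problem (\ref{LIM}) has a positive, bounded, radially decreasing solution $w$. We set
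\[
m:=I_0(w)>0,\qquad P:=f(w)/w .
\]
The radial estimate $w\leq C|x|^{-(N-2)/2}$ and $q_2>2^*$ give $P=O(|x|^{-2-\delta})$ for some $\delta>0$. The linear ordinary differential equation $-\triangle w=Pw$ then yields
\begin{equation}
w\leq C(1+|x|)^{2-N},\qquad Pw\in L^1,\qquad P\in L^{N/2}\cap L^\infty. \label{decay}
\end{equation}
Since $w$ is a positive eigenfunction, we also have
\begin{equation}
\int Pv^2\leq\int|\nabla v|^2\quad\text{for all }v\in D^{1,2}, \label{eig}
\end{equation}
with equality only for the multiples of $w$.

The first lemma is a splitting lemma of the usual kind (cf.\ \cite{BeCe,CM}). We prove it because $V$ need not be in $L^{N/2}$, and $w$ need not be in $H^1_V$.

\begin{lem}\label{L:PS}
Let $I(u_n)\to a$ and $I'(u_n)\to0$. Then, along a subsequence, there are a solution $u_0$, an integer $k\geq0$ and points $x_n^1,\dots,x_n^k$ such that $|x_n^i|\to\infty$, $|x_n^i-x_n^j|\to\infty$ for $i\neq j$, and
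\[
u_n-u_0-\sum_{i=1}^kw(\cdot-x_n^i)\to0\quad\text{in }D^{1,2},\qquad a=I(u_0)+km .
\]
\end{lem}

\begin{proof}
By (\ref{F}) the sequence is bounded. So we may assume $u_n\rightharpoonup u_0$, and $u_0$ is a solution. If $|x_n|\to\infty$ and $u_n(\cdot+x_n)\rightharpoonup v$ in $D^{1,2}$, then $v$ solves (\ref{LIM}), because $V(\cdot+x_n)\to0$ locally uniformly. Thus either $v=0$ or, after adding a constant vector to $x_n$, $v=w$. Passing to subsequences, select a maximal family of sequences $x_n^i$ of the second kind whose mutual distances diverge. Their number $k$ is finite, since $k\|\nabla w\|_2^2\leq\sup\|u_n\|^2$.

Take $w_n\in C_c^\infty(\R^N)$ with $w_n\to w$ in $D^{1,2}$, and with supports growing so slowly that $w_n^i:=w_n(\cdot-x_n^i)$ satisfies $\int V(w_n^i)^2\to0$. The remainder $r_n:=u_n-u_0-\sum_iw_n^i$ is bounded in $H^1_V$. By maximality, $r_n(\cdot+x_n)\rightharpoonup0$ in $D^{1,2}$ for every sequence $x_n$. For $t>0$, the functions $(|r_n|-t)^+$ are therefore bounded in $H^1(\R^N)$ and tend to zero in $L^2(B_1(x))$ uniformly in $x$. By Lions' lemma \cite[Lemma 1.21]{W} they tend to zero in $L^{q_1}$. Hence $r_n\to0$ in measure.

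For every $\varepsilon>0$, (\ref{growth}) gives $t_\varepsilon,C_\varepsilon>0$ such that $f(t)\leq\varepsilon|t|^{2^*-1}+C_\varepsilon\mathbf{1}_{\{t>t_\varepsilon\}}$. The sets $\{u_n>t_\varepsilon\}$ have bounded measure and $r_n$ is bounded in $L^{2^*}$. It follows that $\int f(u_n)r_n\to0$, and so $(u_n\mid r_n)\to0$. Since also $(u_0\mid r_n)\to0$ and $(w_n^i\mid r_n)\to0$, we get $\|r_n\|\to0$. Both assertions follow.
\end{proof}

Let $\cN:=\{v\in D^{1,2}\setminus\{0\}:I_0'(v)v=0\}$. By $(\mathbf{f}_2)$, for every $v$ with $v^+\neq0$ there is a unique $t(v)>0$ such that $t(v)v\in\cN$. It depends continuously on $v$, and $I_0'(tv)v$ has the sign of $t(v)-t$ for $t>0$.

\begin{lem}\label{L:Neh}
One has $I_0\geq m$ on $\cN$. If $v_n\in\cN$ and $I_0(v_n)\to m$, then suitable translates of $v_n$ converge to $w$ in $D^{1,2}$.
\end{lem}

\begin{proof}
The mountain-pass level $m_0$ of $I_0$ satisfies $0<m_0\leq\inf_\cN I_0\leq m$. By Lemma \ref{L:PS} with $V=0$ it is a multiple of $m$, so that $m_0=m$. The rays through $v_n$ thus give almost optimal paths. By \cite[Theorem 2.8]{W}, there is a Palais--Smale sequence at level $m$ of the form $t_nv_n+o(1)$. By Lemma \ref{L:PS} again, translates of $t_nv_n$ converge to $w$. The continuity of $t(\cdot)$ gives $t_n\to1$.
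\end{proof}

For $k\geq1$ and $\sigma>0$, let $\cO_k(\sigma)$ be the open set of the $u\in H^1_V$ for which there are points $x_1,\dots,x_k$ such that
\begin{equation}
|x_i|>\frac1\sigma,\qquad|x_i-x_j|>\frac1\sigma\ \ (i\neq j),\qquad\Big\|u-\sum_{i=1}^kw(\cdot-x_i)\Big\|_{2^*}<\sigma. \label{O}
\end{equation}
We locate the bumps of such a function by a local version of the barycentre of \cite{BW}.

\begin{lem}\label{L:xi}
There are $r_0,\tau>0$ and, for every $k\geq1$, a number $0<\sigma_k<1/(4r_0)$ and a continuous map $\xi:\cO_k(\sigma_k)\to C_k(\R^N\setminus\{0\})$ with the following property. If (\ref{O}) holds with $\sigma\leq\sigma_k$, then the mean of $u$ on each $B_1(x_i)$ exceeds $\tau$, and $\xi(u)=\{\xi_1,\dots,\xi_k\}$ with $|\xi_i-x_i|\leq r_0$.
\end{lem}

\begin{proof}
Let $\bar u(x)$ be the mean of $u$ on $B_1(x)$, so that $\|\bar u\|_\infty\leq C\|u\|_{2^*}$. Put $\tau:=\bar w(0)/2$ and take $r_0$ such that $\bar w<\tau/2$ outside $B_{r_0}$. If $\sigma_k$ is small, $(\bar u-\tau)^+$ is positive at each $x_i$ and vanishes outside the balls $B_{r_0}(x_i)$. Let $\xi_i$ be the barycentre of its restriction to $B_{r_0}(x_i)$. Two points of $\{\bar u>\tau\}$ lie in the same ball if and only if their distance is less than $2r_0$. So $\xi(u)$ does not depend on the choice of the $x_i$, and it is continuous.
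\end{proof}

We now construct the test functions. For large $R$, set
\begin{equation}
\kappa:=A(R/2)^{-\alpha},\qquad\ell:=\tfrac12R^{\min\{1,\alpha/2\}},\qquad\gamma:=\ell^{2-N}+\kappa\int_{B_\ell}w^2. \label{par}
\end{equation}
Then $V\leq\kappa$ on $B_\ell(x)$ whenever $|x|=R$. Moreover $\kappa\ell^2\leq C$, and $\gamma\to0$ as $R\to\infty$ by (\ref{decay}). Let $\lambda$ be the first eigenvalue of
\[
-\triangle\phi+\kappa\phi=\lambda P\phi,\qquad\phi\in H^1_0(B_\ell),
\]
and let $\phi_R$ be the positive eigenfunction with $\int P\phi_R^2=\int Pw^2$, extended by zero. As $\lambda$ is simple, $\phi_R\in H^1(\R^N)$ depends continuously on $R$.

\begin{lem}\label{L:phi}
For large $R$ one has $1\leq\lambda\leq1+C\gamma$, $\phi_R\leq C$ on $B_1$, and $\phi_R\geq c(1+|x|)^{2-N}$ on $B_{\ell/2}$. Moreover $\phi_R\to w$ in $D^{1,2}$ and $\kappa\int\phi_R^2\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
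By (\ref{eig}), $\lambda\geq1$. Let $w_\ell\leq C\ell^{2-N}$ be the value of $w$ on $\partial B_\ell$, and put $v:=(w-w_\ell)^+$. Then $\int|\nabla v|^2\leq\int Pw^2$ and $v^2\geq w^2-2w_\ell w$. Since $Pw\in L^1$, the Rayleigh quotient of $v$ is at most $1+C\gamma$. This bounds $\lambda$. The limits follow from (\ref{eig}), its equality case and the weak continuity of $v\mapsto\int Pv^2$.

The upper bound on $B_1$ is a local elliptic estimate. Since $\kappa\ell^2\leq C$, by scaling the Green function of $-\triangle+\kappa$ on $B_\ell$ is at least $c|x-y|^{2-N}$ for $x,y\in B_{\ell/2}$. Together with $\int_{B_1}P\phi_R\geq c$, this gives the lower bound.
\end{proof}

For $k\geq0$, let $\cP_k$ be the set of the measures $\mu=\sum_{i=1}^ka_i\delta_{y_i}$ with $a_i\geq0$ and $y_i\in\mathbb{S}$, endowed with the weak topology. We write $|\mu|:=\sum a_i$ and define
\[
\Phi_R\mu:=\sum_{i=1}^ka_i\,\phi_R(\cdot-Ry_i)\in H^1_V .
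\]
This is continuous in $(R,\mu)$. The point of the next lemma is that its constants do not depend on $k$.

\begin{lem}\label{L:en}
There are $C,R_1>0$ such that, for all $R\geq R_1$, $k\geq0$ and $\mu\in\cP_k$,
\begin{equation}
I(\Phi_R\mu)\leq k(m-\gamma)+CR^{N-1}\gamma^2\ell^{-1}. \label{sphere}
\end{equation}
If $\mu$ is supported on a circle, then
\begin{equation}
I(\Phi_R\mu)\leq k(m-\gamma)+CR\gamma^{\frac{N-1}{N-2}}. \label{circle}
\end{equation}
\end{lem}

\begin{proof}
For $p\geq0$ define the convex function
\[
\Theta(p):=\sup_{t\geq0}\Big(\frac12pt^2-F(t)\Big).
\]
For $p=P(x)$ the supremum is attained at $t=w(x)$, so that $\Theta(P)=\frac12f(w)w-F(w)>0$ and $\int\Theta(P)=m$. Replacing $t$ with $\lambda^{1/(\theta-2)}t$ and using (\ref{F}), we get
\[
\Theta(\lambda p)\leq\lambda^{\theta/(\theta-2)}\Theta(p)\leq(1+C\gamma)\Theta(p).
\]

Since $\gamma<m$ for large $R$, we may discard the zero weights and assume $a_1\geq\dots\geq a_k>0$. Write $u:=\Phi_R\mu$, $x_i:=Ry_i$, $\phi_i:=\phi_R(\cdot-x_i)$ and $P_i:=P(\cdot-x_i)$. Put $\pi_i:=a_i\phi_i/u$ where $u>0$, and $\pi_i:=0$ elsewhere. Each $\phi_i$ satisfies $-\triangle\phi_i+\kappa\phi_i\leq\lambda P_i\phi_i$ weakly in $\R^N$, and $V\leq\kappa$ where $u>0$. Hence
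\[
\|u\|^2\leq\lambda\int u\sum_ia_iP_i\phi_i=\lambda\int\Big(\sum_i\pi_iP_i\Big)u^2 .
\]
By the definition and the convexity of $\Theta$,
\[
I(u)\leq\int\Theta\Big(\lambda\sum_i\pi_iP_i\Big)\leq(1+C\gamma)\sum_i\int\pi_i\,\Theta(P_i).
\]

Let $1\leq d\leq\ell/4$, and let $n_i$ be the number of indices $j<i$ with $|x_i-x_j|\leq d$. For such $j$, Lemma \ref{L:phi} gives $a_j\phi_j\geq c\,d^{2-N}a_i\phi_i$ on $B_1(x_i)$. Therefore $1-\pi_i\geq c\min\{1,n_id^{2-N}\}$ on that ball, and
\begin{equation}
I(u)\leq km+\sum_{i=1}^k\Big(C_1\gamma-c_1\min\{1,n_id^{2-N}\}\Big), \label{basic}
\end{equation}
with $C_1,c_1$ independent of $R$, $k$, $\mu$ and $d$. Take $R_1$ such that $(C_1+1)\gamma\leq c_1$ for $R\geq R_1$. Then the $i$-th term of the sum is at most $-\gamma$, unless $n_i<(C_1+1)\gamma d^{N-2}/c_1$. A set of diameter at most $d$ contains at most $1+C\gamma d^{N-2}$ of these exceptional points. If the $x_i$ can be covered by $J$ such sets, we conclude that
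\[
I(u)\leq k(m-\gamma)+CJ\gamma\,(1+\gamma d^{N-2}).
\]
Recall that $\gamma\ell^{N-2}\geq1$. For (\ref{sphere}), take $d=\ell/4$ and $J\leq C(R/d)^{N-1}$. For (\ref{circle}), take $d=\gamma^{-1/(N-2)}/4$ and $J\leq CR/d$.
\end{proof}

For $0<s<1$, let $\cG_{k,R}(s)$ be the set of the $\mu\in\cP_k$ with exactly $k$ atoms such that $|a_i-1|<s$ and $R|y_i-y_j|>1/s$ for $i\neq j$.

\begin{lem}\label{L:top}
Let $k\geq1$.
\begin{itemize}
\item[(i)] There is $T>2k$ such that $I(\Phi_R\mu)\leq-m$ if $R\geq R_1$, $\mu\in\cP_k$ and $|\mu|=T$.
\item[(ii)] $\limsup_{R\to\infty}\sup_{\mu\in\cP_k}I(\Phi_R\mu)\leq km$.
\item[(iii)] Given $\sigma>0$, if $s<\sigma$ is small and $R$ is large, then $\Phi_R\mu$ satisfies (\ref{O}) with $x_i=Ry_i$ for every $\mu\in\cG_{k,R}(s)$.
\item[(iv)] Given $s$ and any $T>0$, there is $\delta>0$ such that, for large $R$, every $\mu\in\cP_k$ with $|\mu|\leq T$ and $I(\Phi_R\mu)\geq km-\delta$ belongs to $\cG_{k,R}(s)$.
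\end{itemize}
\end{lem}

\begin{proof}
If $|\mu|=T$, then $I(\Phi_R\mu)\leq CT^2-cF(cT/k)$, which gives (i). Claim (ii) follows from (\ref{basic}), and (iii) from $\phi_R\to w$.

For (iv), consider a sequence with $R\to\infty$, $|\mu|\leq T$ and $I(\Phi_R\mu)\geq km-o(1)$. Apply (\ref{basic}) with the actual number of atoms and any fixed $d$. It shows that there are eventually $k$ atoms, and that the distances $R|y_i-y_j|$ diverge. Lemma \ref{L:phi} then gives $I(\Phi_R\mu)=\sum_iI_0(a_iw)+o(1)$. Since $I_0(aw)<m$ for $a\neq1$, all the $a_i$ tend to $1$.
\end{proof}

We will use two standard facts. First, if $I$ has no Palais--Smale sequence at any level in $[a,b]$, then $I^a$ is a deformation retract of $I^b$. Second, a compact semialgebraic pair $(X,Y)$ can be triangulated \cite[Theorem 9.2.1]{BCR}. If $X\setminus Y$ is a manifold of dimension $p$, the sum of the $p$-simplices not contained in $Y$ defines the \emph{fundamental class} $[X]\in H_p(X,Y)$. The sets of measures used below are semialgebraic, once a measure of $\cP_k$ is identified with its moments of order at most $2k$.

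\begin{proof}[Proof of Theorem \ref{T2}]
Assume by contradiction that $0$ is the only solution. By Lemma \ref{L:PS}, Palais--Smale sequences occur only at the levels $km$, $k\geq0$. Put $W_k:=I^{(k+1/2)m}$ for $k\geq-1$.

By Lemma \ref{L:exp}, after decreasing $\alpha$ if necessary, there is $R_0\geq R_1$ such that the last term in (\ref{sphere}) is at most $m/2$ for all $R\geq R_0$. Fix an integer $\bar k$ with $\bar k\gamma(R_0)\geq m$, and take $T$ as in Lemma \ref{L:top}(i) for $\bar k$. Define
\[
X_{-1}:=\{\mu\in\cP_{\bar k}:|\mu|=T\},\qquad X_k:=X_{-1}\cup\{\mu\in\cP_k:|\mu|\leq T\}\quad(0\leq k\leq\bar k).
\]
Then $X_k\setminus X_{k-1}$ is a manifold of dimension $Nk$, and $\Phi_R(X_k)\subset W_k$ for all $R\geq R_0$ and $-1\leq k\leq\bar k$. So the classes
\[
h_k:=(\Phi_R)_*[X_k]\in H_{Nk}(W_k,W_{k-1})
\]
do not depend on $R\geq R_0$. By (\ref{sphere}) we have $\Phi_{R_0}(X_{\bar k})\subset W_{\bar k-1}$, whence $h_{\bar k}=0$. On the other hand $h_0\neq0$, since a path in $W_0$ from $0$ to $W_{-1}$ would give a mountain-pass level in $(0,m/2]$. We reach a contradiction by proving that $h_k=0$ implies $h_{k-1}=0$, for $1\leq k\leq\bar k$.\smallskip

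\noindent\emph{Step 1: localization.} Let $\sigma:=\sigma_k$. By Lemma \ref{L:PS}, every Palais--Smale sequence at level $km$ eventually lies in $\cO_k(\sigma/4)$. The quantitative deformation lemma \cite[Lemma 2.3]{W} then gives, for every small $\delta>0$, a deformation $\Psi_t$ of $H^1_V$ which does not increase $I$ and satisfies
\[
\Psi_t(\cO_k(\sigma/2))\subset\cO_k(\sigma),\qquad\Psi_1\big(I^{km+\delta}\setminus\cO_k(\sigma/2)\big)\subset I^{km-\delta}.
\]
Put $\cA:=\{I<km-\delta/2\}$ and $\cO:=\cO_k(\sigma)\cap W_k$. By Lemma \ref{L:top} we can choose $s$, then $\delta<m/2$, and then $R$, so that $\Phi_R(X_k)\subset I^{km+\delta}$ and
\[
Q:=X_k\setminus\Phi_R^{-1}(\cA)\subset\cG:=\cG_{k,R}(s),\qquad\Phi_R(\cG)\subset\cO_k(\sigma/2).
\]
The set $Q$ is compact and $\cG$ is open in $X_k\setminus X_{k-1}$.

The inclusions $I^{km+\delta}\subset W_k$ and $W_{k-1}\subset\cA$ induce isomorphisms in homology. Hence $h_k=0$ means that $(\Phi_R)_*[X_k]$ vanishes in $H_*(I^{km+\delta},\cA)$. The map $\Psi_1$ sends this pair into $(\cA\cup\cO,\cA)$, and $\Psi_t\circ\Phi_R$ is a homotopy with values in the latter pair. So $(\Phi_R)_*[X_k]=0$ in $H_*(\cA\cup\cO,\cA)$. By excision,
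\begin{equation}
(\Phi_R)_*[\cG]=0\quad\text{in }H_{Nk}(\cO,\cO\cap\cA), \label{loc}
\end{equation}
where $[\cG]\in H_{Nk}(\cG,\cG\setminus Q)$ is the fundamental class of $\cG$ along $Q$.\smallskip

\noindent\emph{Step 2: fixing one atom.} Fix $e\in\mathbb{S}$. The configurations with a point on the ray $\{te:t>0\}$ form a properly immersed submanifold of $C_k(\R^N\setminus\{0\})$ of codimension $N-1$. Let $\omega$ be its dual cohomology class. By Lemma \ref{L:xi}, the map $\xi\circ\Phi_R$ is homotopic on $\cG$, along segments, to $\mu\mapsto\{Ry_1,\dots,Ry_k\}$. The latter map is transversal to the submanifold, with preimage
\[
\cG':=\{\mu\in\cG:e\text{ is an atom of }\mu\}.
\]
Thus $(\xi\circ\Phi_R)^*\omega\frown[\cG]$ is the image of the fundamental class of $\cG'$ along $Q\cap\cG'$. Taking the cap product of (\ref{loc}) with $\xi^*\omega\in H^{N-1}(\cO)$, we find that $(\Phi_R)_*$ annihilates this class too.

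Let $X_k'$ be the union of $X_{k-1}$ and of the measures in $X_k$ having an atom at $e$. It is compact, and $X_k'\setminus X_{k-1}$ is a manifold of dimension $N(k-1)+1$ in which $\cG'$ is open. We have shown that $(\Phi_R)_*[X_k']$ vanishes in $H_*(\cA\cup\cO,\cA)$. So it vanishes in $H_*(W_k,\cA)\cong H_*(W_k,W_{k-1})$.\smallskip

\noindent\emph{Step 3: removing that atom.} Take $\mu\in X_{k-1}\setminus X_{k-2}$ with no atom at $e$. Near $\mu$, the set $X_k'$ consists of the measures $\mu'+a\delta_e$, with $\mu'\in X_{k-1}$ close to $\mu$ and $a\geq0$ small. So it is locally a manifold with boundary $X_{k-1}$. Such $\mu$ are dense in $X_{k-1}\setminus X_{k-2}$, and therefore $\partial[X_k']=[X_{k-1}]$ in $H_*(X_{k-1},X_{k-2})$. By naturality of the boundary operator for the triple $(W_k,W_{k-1},W_{k-2})$, we get $h_{k-1}=\partial(\Phi_R)_*[X_k']=0$.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T1}}\label{S:T3}

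Assume the hypotheses of Theorem \ref{T3}. Replacing each ball with a ball of one third of the radius contained in it, and slightly increasing $\beta$, we may suppose $|z_n|\geq2\rho_n$. We drop the index $n$, so that ``$\rho$ large'' refers to a ball $B_\rho(z)$ far along the sequence. For each ball we use orthonormal coordinates
\[
x=(x^1,x'),\qquad x'=(x^2,x'')\in\R\times\R^{N-2},\qquad\text{with }z=(|z|,0).
\]

Set $\beta':=\beta/2$ if $N=3$ and $\beta':=\beta$ if $N\geq4$. Then $\beta'<N-2$, and we can fix $\nu$ with
\[
\beta'<2\nu<N-2,\qquad b:=1-\Big(\frac{2\nu}{N-2}\Big)^2>0 .
\]
Let $k\geq2$ be a power of $2$, to be chosen later; the constants may now depend on $k$. Fix $\sigma\leq\sigma_k$ and $r_1\geq r_0+1$ such that
\begin{equation}
MS_N^2\Big(\sigma+k\|w\|_{L^{2^*}(\R^N\setminus B_{r_1-r_0})}\Big)^{2^*-2}\leq\frac b8. \label{small}
\end{equation}

For large $\rho$, put $L:=\rho/\log\rho$. Let $\vartheta:[0,\infty)\to[0,\pi/2]$ be the Lipschitz function which equals $0$ on $[0,r_1]$, is affine on $[r_1,2r_1]$, equals $2\arctan((r/L)^\nu)$ on $[2r_1,L]$ and equals $\pi/2$ on $[L,\infty)$. Then
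\begin{equation}
|\vartheta'|\leq CL^{-\nu}\quad\text{on }(r_1,2r_1),\qquad\vartheta'(r)=\frac{\nu\sin\vartheta(r)}r\quad\text{on }(2r_1,L). \label{theta}
\end{equation}
For $u\in\cO_k(\sigma)$, with $\xi(u)=\{\xi_1,\dots,\xi_k\}$, we define
\[
\chi_i:=\cos\vartheta(|\cdot-\xi_i|),\qquad v_i:=\chi_iu,\qquad\Xi(u):=\big\{(\xi_i,I_0'(v_i)v_i)\big\}_{i=1}^k .
\]
The map $\Xi$ is continuous from $\cO_k(\sigma)$ into the manifold $\cM$ of the unordered families $\{(x_i,g_i)\}_{i=1}^k$ in $\R^N\times\R$ with distinct $x_i$.

Let $Z_k\subset C_k(\R^{N-1})$ be the compact manifold of Lemma \ref{L:cycle}, and set
\[
\cZ:=\big\{\{(x_i,g_i)\}\in\cM:\ \{x_1',\dots,x_k'\}\in\rho Z_k,\ g_1=\dots=g_k=0\big\}.
\]
This is a submanifold without boundary, closed in $\cM$, of codimension
\[
p:=(N-1)k-(N-2)(k-1)+k=2k+N-2 .
\]
On $\cZ$ one has $|x_i'|\leq\rho/2$ and $|x_i-x_j|\geq c_k\rho$ for $i\neq j$, where $c_k>0$ depends only on $k$. Finally, let
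\[
\cL:=\big\{u\in\cO_k(\sigma):\ \Xi(u)\in\cZ,\ \min\nolimits_i\xi_i^1\geq|z|\big\}.
\]
The next lemma bounds the interaction of the bumps on $\cL$. The shape of $\vartheta$ allows Hardy's inequality to absorb the cut-off error, so that no nondegeneracy of $w$ is needed.

\begin{lem}\label{L:ims}
Let $\rho$ be large and $u\in\cL$. Put $\chi_0:=(1-\sum_{i\geq1}\chi_i^2)^{1/2}$ and $v_0:=\chi_0u$. Then $v_1,\dots,v_k\in\cN$ and
\begin{equation}
I(u)\geq\sum_{i=1}^k\Big(I_0(v_i)+\frac12\int Vv_i^2\Big)+\frac b8\|\nabla v_0\|_2^2-CL^{-2\nu}. \label{ims}
\end{equation}
In particular $I\geq km-CL^{-2\nu}$ on $\cL$.
\end{lem}

\begin{proof}
Let $x_i$ be as in (\ref{O}). We have $v_i=u$ on $B_1(x_i)$, where the mean of $u$ exceeds $\tau$. So $v_i\neq0$, and hence $v_i\in\cN$.

The balls $B_L(\xi_i)$ are disjoint, and $\chi_0=\sin\vartheta(|\cdot-\xi_i|)$ on each of them. The IMS localization formula reads
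\[
|\nabla u|^2=\sum_{i=0}^k|\nabla v_i|^2-u^2\sum_{i=1}^k\vartheta'(|\cdot-\xi_i|)^2 .
\]
By (\ref{theta}) and $\|u\|_{2^*}\leq C$, the integral of the subtracted term is at most
\[
CL^{-2\nu}+\nu^2\sum_{i=1}^k\int_{B_L(\xi_i)}\frac{v_0^2}{|x-\xi_i|^2}.
\]
Since $\rho/L\to\infty$, there are logarithmic cut-off functions $0\leq\zeta_i\leq1$, equal to $1$ on $B_L(\xi_i)$ and supported in the disjoint balls $B_{c_k\rho/2}(\xi_i)$, with $\|\nabla\zeta_i\|_N\to0$. The inequalities of Hardy, H\"older and Sobolev give
\[
\Big(\frac{N-2}2\Big)^2\sum_i\int_{B_L(\xi_i)}\frac{v_0^2}{|x-\xi_i|^2}\leq\sum_i\|\nabla(\zeta_iv_0)\|_2^2\leq(1+o(1))\|\nabla v_0\|_2^2 .
\]
For large $\rho$ we thus obtain
\begin{equation}
\|u\|^2\geq\sum_{i=1}^k\|v_i\|^2+\frac b2\|\nabla v_0\|_2^2-CL^{-2\nu}. \label{quad}
\end{equation}

On $B_L(\xi_i)$ one has $F(u)-F(v_i)\leq(1-\chi_i)uf(u)\leq\chi_0^2uf(u)$. Outside these balls, $F(u)\leq uf(u)$ and $\chi_0=1$. Moreover $\chi_0=0$ on each $B_{r_1-r_0}(x_i)$. By (\ref{F}), (\ref{O}) and (\ref{small}),
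\[
\int F(u)-\sum_{i=1}^k\int F(v_i)\leq M\int_{\{\chi_0>0\}}|u|^{2^*-2}v_0^2\leq\frac b8\|\nabla v_0\|_2^2 .
\]
Together with (\ref{quad}) this gives (\ref{ims}). The last assertion follows from Lemma \ref{L:Neh}.
\end{proof}

\begin{lem}\label{L:closed}
Let $\rho$ be large and $\eta:=\rho^{-2\nu}$. Then every $u\in\cL\cap I^{km+\eta}$ belongs to $\cO_k(\sigma/2)$ and satisfies $\min_i\xi_i^1>|z|$.
\end{lem}

\begin{proof}
Consider any sequence of such functions $u$, with $\rho\to\infty$. By (\ref{ims}) we have $v_0\to0$ in $D^{1,2}$ and $I_0(v_i)\to m$ for $i\geq1$. By Lemma \ref{L:Neh}, $v_i=w(\cdot-\tilde x_i)+o(1)$ in $D^{1,2}$ for some points $\tilde x_i$. The mean of $v_i$ on $B_1(x_i)$ exceeds $\tau$, so $|\tilde x_i-\xi_i|$ is bounded. Since $\vartheta\to0$ locally uniformly,
\[
u=\sum_{i=0}^k\chi_iv_i=\sum_{i=1}^kw(\cdot-\tilde x_i)+o(1)\quad\text{in }L^{2^*}.
\]
Hence $u\in\cO_k(\sigma/2)$ eventually.

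Suppose now that $\xi_i^1=|z|$ for some $i$, along a subsequence. Then $v:=v_i$ is supported in $B_\rho(z)$, where $V\geq\rho^{-\beta}$. We claim that
\begin{equation}
I_0(v)+\frac12\rho^{-\beta}\|v\|_2^2\geq m+c\rho^{-\beta'}. \label{gain}
\end{equation}
By (\ref{ims}), this implies $c\rho^{-\beta'}\leq\rho^{-2\nu}+CL^{-2\nu}$, which is false for large $\rho$ because $\beta'<2\nu$.

To prove (\ref{gain}), translate so that $v\to w$. If $N\geq4$, it suffices to note that $I_0(v)\geq m$ and $\|v\|_2\geq c$. Let $N=3$ and put $h:=\rho^{-\beta/2}$. Fix $\zeta\in C_c^\infty(\R^3)$ with $\zeta\geq0$ and $\zeta=1$ on $B_1$, and let $\psi(x):=ah\zeta(hx)$, where $0<a<1$. Then
\[
\|\nabla\psi\|_2^2=Ca^2h,\qquad\|\triangle\psi\|_2=Cah^{3/2}.
\]
In particular $t:=t(v+\psi)\to1$. Using Lemma \ref{L:Neh}, the convexity of $F$ and $I_0(tv)\leq I_0(v)$, we get
\begin{align*}
m&\leq I_0(tv+t\psi)\leq I_0(v)+t^2\Big(\|v\|_2\|\triangle\psi\|_2+\frac12\|\nabla\psi\|_2^2\Big)-t\int f(tv)\psi\\
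&\leq I_0(v)+\frac12h^2\|v\|_2^2+Ca^2h-cah ,
\end{align*}
with $c,C$ independent of $a$. Taking $a$ small gives (\ref{gain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0<\varepsilon<m/2$. By Lemma \ref{L:exp}, after decreasing $\alpha$ if necessary, there is $R_0\geq R_1$ such that the last term in (\ref{circle}) is at most $\varepsilon$ for all $R\geq R_0$. We make the following choices, in this order:
\begin{itemize}
\item a power of two $k\geq2$ with $k\gamma(R_0)\geq m$, and $\sigma,r_1$ as in (\ref{small});
\item $T$, $s$ and $\delta<m/2$ as in (i), (iii) and (iv) of Lemma \ref{L:top};
\item $\rho$ large, so that the two preceding lemmas hold, $\eta<\varepsilon$, and $I\geq km-\delta$ on $\cL$;
\item $R\geq R_0$ large compared with $|z|$, and such that $\Phi_R(\cP_k)\subset I^{km+\eta}$.
\end{itemize}
Step 2 below may require $\rho$ and $R$ to be larger still. Define
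\begin{align*}
X&:=\{\mu\in\cP_k:|\mu|\leq T,\text{ all the atoms of }\mu\text{ have the same }y''\},\\
Y&:=\{\mu\in X:\mu\in\cP_{k-1}\text{ or }|\mu|=T\}.
\end{align*}
Each measure in $X$ is supported on a circle. Since $k\geq2$, on $X\setminus Y$ one has $|y''|<1$, and $X\setminus Y$ is a manifold of dimension $(N-2)+2k=p$.

Put $W:=I^{km-m/2}$. By (\ref{circle}), for every $R'\geq R_0$ the map $\Phi_{R'}$ sends $(X,Y)$ into $(I^{km+\varepsilon},W)$, and $\Phi_{R_0}(X)\subset W$. Therefore
\begin{equation}
(\Phi_R)_*[X]=0\quad\text{in }H_p(I^{km+\varepsilon},W). \label{zero}
\end{equation}
We will show that
\begin{equation}
(\Phi_R)_*[X]\neq0\quad\text{in }H_p(I^{km+\eta},W). \label{nonzero}
\end{equation}

\noindent\emph{Step 1: a cohomology class.} The closure of $\cO_k(\sigma/2)$ lies in $\cO_k(\sigma)$. So Lemma \ref{L:closed} shows that $\cL\cap I^{km+\eta}$ is closed and is contained in the open set
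\[
\cU:=\{u\in\cO_k(\sigma):\min\nolimits_i\xi_i^1>|z|\}.
\]
Inside $\cU$, the set $\cL$ coincides with $\Xi^{-1}(\cZ)$. By excision, the pull-back under $\Xi$ of the Thom class of $\cZ$, which belongs to $H^p(\cM,\cM\setminus\cZ)$, defines a class in $H^p(I^{km+\eta},I^{km+\eta}\setminus\cL)$. As $W\cap\cL=\emptyset$, it restricts to a class $\omega\in H^p(I^{km+\eta},W)$.

Consider the open subset of $X\setminus Y$ given by
\[
\cG:=\{\mu\in X\cap\cG_{k,R}(s):y_i^1>1/2\text{ for all }i\},
\]
and write $x_i:=Ry_i$. By Lemmas \ref{L:top}(iii) and \ref{L:xi}, $\Phi_R(\cG)\subset\cU$. Conversely, suppose that $\mu\in X$ and $\Phi_R\mu\in\cL$. Then $\mu\in\cG_{k,R}(s)$ by Lemma \ref{L:top}(iv). Moreover $|x_i'|\leq\rho/2+r_0$ and $x_i^1>0$, so that $\mu\in\cG$. It follows that $\langle\omega,(\Phi_R)_*[X]\rangle$ is the intersection number modulo $2$ of the map $\Xi\circ\Phi_R:\cG\to\cM$ with $\cZ$.\smallskip

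\noindent\emph{Step 2: the intersection number.} Write $\Xi(\Phi_R\mu)=\{(\xi_i,g_i)\}$ with $|\xi_i-x_i|\leq r_0$, and define a homotopy $\Xi_t:\cG\to\cM$ by
\[
\Xi_t(\mu):=\big\{\big((1-t)\xi_i+tx_i,\ (1-t)g_i+t(1-a_i)\big)\big\}_{i=1}^k,\qquad0\leq t\leq1 .
\]
Suppose that $\Xi_t(\mu)\in\cZ$. Then
\[
|x_i-x_j|\geq c_k\rho-2r_0\geq2/s\quad(i\neq j),\qquad y_i^1\geq3/4 .
\]
By (\ref{theta}) and Hardy's inequality, multiplication by $\chi_i$ is bounded on $D^{1,2}$ uniformly in $\rho$. Recall that $\phi_R\to w$ and $L/\rho\to0$. Approximating $w$ by compactly supported functions, we see that $\chi_i\Phi_R\mu-a_iw(\cdot-x_i)\to0$ in $D^{1,2}$ as $\rho,R\to\infty$, uniformly for such $\mu$. Hence $g_i=I_0'(a_iw)a_iw+o(1)$. For $\rho$ and $R$ large, this has the sign of $1-a_i$ whenever $s/2\leq|a_i-1|<s$. Since $(1-t)g_i+t(1-a_i)=0$, we must have $|a_i-1|<s/2$.

Thus the sets $\Xi_t^{-1}(\cZ)$ stay in a compact subset of $\cG$, and the intersection number can be computed with $\Xi_1(\mu)=\{(Ry_i,1-a_i)\}$. The map $y\mapsto Ry'$ is a chart of $\{y\in\mathbb{S}:y^1>1/2\}$, in which the condition defining $X$ says that all the points have the same $x''$. By Lemma \ref{L:cycle}, $\Xi_1$ meets $\cZ$ at exactly one point, and transversally. The intersection number is $1$, which proves (\ref{nonzero}).\smallskip

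\noindent\emph{Step 3: conclusion.} By (\ref{zero}) and (\ref{nonzero}), $I^{km+\eta}$ is not a deformation retract of $I^{km+\varepsilon}$. So there is a Palais--Smale sequence at some level in $[km+\eta,km+\varepsilon]$. Lemma \ref{L:PS} gives a solution $u$ and an integer $j$ with $jm<I(u)\leq jm+\varepsilon$. The distance of $I(u)$ from $m\mathbb{Z}$ is positive and at most $\varepsilon$. Since $\varepsilon$ is arbitrary, there are infinitely many critical values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2} we may assume $\alpha\leq\alpha_{**}$. By Lemma \ref{L:exp}(iii), we can fix $a>\alpha_{**}$ such that
\[
a<\varsigma\alpha^*,\qquad\text{where}\quad\varsigma:=1-\frac{a-\alpha}{N-2}\in(0,1).
\]
If $V(x)\leq|x|^{-a}$ for all large $|x|$, Theorem \ref{T2} applies. Otherwise there are points $z$, with $R:=|z|$ arbitrarily large, at which $V(z)>R^{-a}$. We show that $V\geq cR^{-a}$ on a ball of radius $cR^\varsigma$. Then (\ref{balls}) holds for any $\beta\in(a/\varsigma,\alpha^*)$, and Theorem \ref{T3} applies.

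In case (ii), we have $V\geq cR^{-a}$ on the whole of $B_{R/4}(3z/4)$. In case (i), let $B$ be the closed ball of centre $z$ and radius $R/2$, and let $\Lambda:=\max_BV>R^{-a}$. The standard interpolation inequality for derivatives gives
\[
\max_B|\nabla V|\leq C\Big(\frac\Lambda r+r^{N-3}\max_B|D^{N-2}V|\Big)\qquad\text{for }0<r\leq R .
\]
For $r=R^\varsigma$ one has $r^{N-2}R^{-\alpha-(N-2)}=R^{-a}$, so the right hand side is at most $C\Lambda/r$. Hence $V\geq\Lambda/2$ at the points of $B$ within distance $cr$ of a maximum point. These points contain a ball of radius $cr/2$.
\end{proof}

\section{Appendix}

Here we check the conditions on the exponents and construct the manifolds $Z_k$. Recall the definitions (\ref{par}), and note that $(\mathbf{V}_\alpha)$ remains true when $\alpha$ is decreased.

\begin{lem}\label{L:exp}\quad
\begin{itemize}
\item[(i)] If $\alpha_*<\alpha<2$, then $R\gamma^{\frac{N-1}{N-2}}\to0$ as $R\to\infty$.
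\item[(ii)] If $\alpha>\alpha_{**}$ is close enough to $\alpha_{**}$, then $R^{N-1}\gamma^2\ell^{-1}\to0$ as $R\to\infty$.
\item[(iii)] If $\alpha>\alpha_*$, then $\alpha_{**}<\alpha^*\big(1-\frac{\alpha_{**}-\alpha}{N-2}\big)$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{decay}), $\int_{B_\ell}w^2$ is $O(\ell)$ if $N=3$, $O(\log\ell)$ if $N=4$, and $O(1)$ if $N\geq5$. Up to constants and powers of $\log R$, we get the following upper bounds:
\[
\begin{array}{l|cccc}
&\ell&\gamma&R\gamma^{\frac{N-1}{N-2}}&R^{N-1}\gamma^2\ell^{-1}\\[2pt]\hline
N=3,\ \alpha\leq2&R^{\alpha/2}&R^{-\alpha/2}&R^{1-\alpha}&R^{2-3\alpha/2}\rule{0pt}{14pt}\\
N\geq4,\ \alpha\leq2&R^{\alpha/2}&R^{-\alpha}&R^{1-\alpha\frac{N-1}{N-2}}&R^{N-1-5\alpha/2}\\
N\geq6,\ 2<\alpha<N-2&R&R^{-\alpha}&&R^{N-2-2\alpha}
\end{array}
\]
Claims (i) and (ii) follow. If $N=3$, the inequality in (iii) is equivalent to $\alpha>1$. If $N\geq4$, it is equival to $2\alpha_{**}<N-2+\alpha$. This holds because $2\alpha_{**}-(N-2)$ equals $2/5$, $1/5$ and $0$ for $N=4$, $N=5$ and $N\geq6$ respectively.
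\end{proof}

Write the points of $\R^{N-1}$ as $x'=(x^2,x'')$. Let $E_k\subset C_k(\R^{N-1})$ be the submanifold of the configurations whose points all have the same $x''$. Its codimension is $(N-2)(k-1)$.

\begin{lem}\label{L:cycle}
If $k$ is a power of $2$, there is a compact submanifold $Z_k\subset C_k(\R^{N-1})$ without boundary, of dimension $(N-2)(k-1)$, which meets $E_k$ at exactly one point, and transversally. Its configurations lie in $\{|x'|\leq1/2\}$ and have barycentre $0$.
\end{lem}

\begin{proof}
Set $Z_1:=\{\{0\}\}$ and
\[
Z_{2k}:=\Big\{\Big(\frac e4+\frac S8\Big)\cup\Big(-\frac e4+\frac{S'}8\Big):\ e\in\R^{N-1},\ |e|=1,\ S,S'\in Z_k\Big\}.
\]
The two halves of such a configuration have diameter at most $1/8$, distance at least $3/8$ and barycentres $\pm e/4$. So $(e,S,S')$ is recovered smoothly from the configuration, up to the free involution $(e,S,S')\mapsto(-e,S',S)$. Hence $Z_{2k}$ is a compact submanifold of dimension $N-2+2\dim Z_k=(N-2)(2k-1)$.

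If the configuration lies in $E_{2k}$, the common value of $x''$ is $0$, because the barycentre is $0$. This forces $e=\pm(1,0)$ and $S,S'\in E_k$. By induction there is exactly one such configuration. In the same way, a vector tangent at this point to both $Z_{2k}$ and $E_{2k}$ leaves all the coordinates $x''$ unchanged to first order. So its component along $e$ vanishes, and its components along $S$ and $S'$ are tangent to $E_k$. They vanish by induction. Since the dimensions are complementary, the intersection is transversal.
\end{proof}

\end{document}
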